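\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\p}{\mathsf{p}}
\newcommand{\cst}[1]{\mathsf{#1}}
\newcommand{\ty}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\I}{\mathcal{I}}

\title{SAT-Inspired Higher-Order Eliminations via One Fixed Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Blanchette and Vukmirovi\'c's result that predicate
elimination, blocked clause elimination, and quasipure literal elimination
preserve satisfiability and unsatisfiability in polymorphic higher-order logic
with Henkin semantics. A single lemma, proved by taking a definable fixed point,
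replaces their separate model constructions for singular predicates and blocked
clauses. The proof makes their polymorphism-safety hypothesis unnecessary and
closes a gap in their treatment of blocked clauses.
\end{abstract}

\section{Introduction}

Automatic provers often shrink a problem by removing clauses or predicate
symbols before they search for a proof. Several such techniques from SAT solving
were carried over to first-order logic \cite{KK16,KSSTB17,VBH23}, and from there
to rank-1 polymorphic higher-order logic by Blanchette and Vukmirovi\'c
\cite{BV23}. Their main result is that, under general (Henkin) semantics, each
technique turns a clause set into an equisatisfiable one
\cite[Theorems~4.11, 4.20, and 5.11 and Lemma~6.8]{BV23}.

In this article, we reprove this result for
predicate elimination (Section~\ref{sec:pe}),
blocked clause elimination (Section~\ref{sec:bce}), and
quasipure literal elimination (Section~\ref{sec:qle}).
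We do not discuss hidden-literal-based elimination, which \cite{BV23} takes over
unchanged from first-order logic without stating a theorem.

The hard cases are singular predicates and blocked clauses. In both, a model of
the smaller problem must be repaired by changing a predicate, and the new
predicate must exist in a domain that may lack most functions. The original
article builds and verifies a different interpretation for each case. We observe
that both cases put back clauses that are definite Horn clauses as far as the
predicate is concerned, so that one fixed point serves for both
(Section~\ref{sec:definite}).

Polymorphism is dealt with once, beforehand, by passing to finitely many
monomorphic instances (Section~\ref{sec:logic}). As a result, we never need the
\emph{polymorphism-safety} hypothesis of \cite{BV23}, according to which all type
variables of a clause must appear in the type arguments of the literal resolved
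upon. The only outside result we use is compactness.

\begin{exa}\label{ex:closure}
The idea can be seen on the clause set
$\{\p\,\cst{a},\; \neg\,\p\,x \lor \p\,(\cst{f}\,x)\}$. Given a model of the
first clause, we can satisfy the second by closing $\p$ under $\cst{f}$. The
union of the finite iterates need not exist in a general model. However, the term
\[\lambda x.\;\forall q.\;
 \bigl((\forall z.\;\p\,z \to q\,z) \land (\forall z.\;q\,z \to q\,(\cst{f}\,z))\bigr)
 \to q\,x\]
always denotes a predicate, and that predicate contains $\p$ and is closed under
$\cst{f}$.
\end{exa}

The closest earlier work on a common proof is by Kiesl and Suda \cite{KS17}, who
derive first-order predicate elimination and blocked clause elimination from
their principle of implication modulo resolution. Other sources are credited
where they are used.

\section{Clausal Higher-Order Logic}\label{sec:logic}

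We work in the logic of \cite[Section~2]{BV23}, which we summarize before proving
two routine lemmas.

\subsection{Syntax}

Types are built from type variables and type constructors, including $o$ for
Booleans and $\to$ for functions. A symbol $\cst{f}$ is declared with a type
$\Pi\vec\alpha.\,\tau$ and is used with type arguments, as
$\cst{f}\ty{\vec\tau}$. Terms are typed $\lambda$-terms modulo
$\alpha\beta\eta$-conversion, inspected in $\eta$-short $\beta$-normal form. The
\emph{logical} symbols are the truth values, connectives, quantifiers,
(dis)equality, and Hilbert choice. The symbols to be eliminated are always
nonlogical.

A clause is a finite multiset of literals $s \approx t$ or $s \not\approx t$,
read as a disjunction. We write $[C]$ for the clause $C$ regarded as a formula.
A type or term is \emph{monomorphic} if it has no type variables. A
\emph{monomorphic instance} of a clause is obtained by substituting monomorphic
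types for all its type variables; its term variables remain distinct variables.

A positive \emph{$\p$-literal} has the form
$\p\ty{\vec\tau}\,\vec s \approx \top$ and is written $\p\ty{\vec\tau}\,\vec s$.
Its complement $\neg\,\p\ty{\vec\tau}\,\vec s$ is a negative $\p$-literal. Every
occurrence of $\p$ other than at the head of a $\p$-literal is \emph{deep}. A term
or clause with no occurrence of $\p$ is \emph{$\p$-free}.

\begin{defi}
Let $\p\ty{\vec\tau}\,\vec s \lor C'$ and
$\neg\,\p\ty{\vec\upsilon}\,\vec t \lor D'$ be clauses, renamed apart, such that
$\vec\tau$ and $\vec\upsilon$ have a most general unifier $\sigma$. Their
\emph{flat resolvent} on the displayed literals is
$(\vec s \not\approx \vec t \lor C' \lor D')\sigma$, where
$\vec s \not\approx \vec t$ stands for
$s_1 \not\approx t_1 \lor \dots \lor s_n \not\approx t_n$.
\end{defi}

\subsection{Semantics}

An \emph{interpretation} has a universe of nonempty sets, called \emph{domains}.
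It interprets type constructors as operations on the universe, with $o$ denoting
$\{0,1\}$ and $\to$ yielding some set of total functions. For each symbol and each
tuple of domains given as its type arguments, it provides a value in the
appropriate domain. Logical symbols have their usual meaning. A \emph{valuation}
$\xi$ assigns domains to type variables and elements to term variables. We require
\emph{comprehension}: Under every valuation, the function described by a
$\lambda$-abstraction belongs to the domain of its type. Thus every term $t$ has a
denotation $\sem{t}_\xi$.

An interpretation is a \emph{model} of a clause set if all the clauses are true
under all valuations. Satisfiability, entailment, and tautologies are defined
accordingly. A clause entails its instances. Moreover, flat resolution is sound:
Whenever the new disequations are all false, the two resolved literals,
instantiated by $\sigma$, have opposite truth values.

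\begin{lem}\label{lem:reinterpret}
If the values of nonlogical symbols in an interpretation are changed arbitrarily
within their domains, the result is an interpretation.
\end{lem}

\begin{proof}
Given a term and a valuation, replace each changed $\cst{f}\ty{\vec\tau}$ in the
term by a fresh variable, and assign the new value to that variable. This is
possible because $\lambda$ binds no type variables. The old interpretation then
evaluates the modified term to the value required of the original term, so
comprehension carries over.
\end{proof}

Call an interpretation \emph{free} if each domain is denoted by exactly one
monomorphic type. A free interpretation is a model of a clause if and only if it
is a model of all its monomorphic instances. In addition, distinct monomorphic
instances $\p\ty{\vec\tau}$ can be reinterpreted independently of each other.

We use the \emph{compactness theorem} of simple type theory \cite{Hen50}: A set
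of closed formulas has a general model if each of its finite subsets has one. This
holds for any number of base types and symbols, because general models are, up to
isomorphism, the models of a many-sorted first-order theory, which states
extensionality, comprehension, and the meaning of $o$ and of the logical symbols.
The reduction to monomorphic instances is also a familiar device
(cf.~\cite{BBPS16}).

\begin{lem}\label{lem:free}
If every finite set of monomorphic instances of clauses from $N$ is satisfiable,
then $N$ has a free model. In particular, every satisfiable clause set has a free
model.
\end{lem}

\begin{proof}
The monomorphic types and terms form a simple type theory whose symbols are the
monomorphic $\cst{f}\ty{\vec\tau}$. Every interpretation restricts to a general
model of it. By compactness, all monomorphic instances of $N$ hold in one such
general model, with domains $\mathcal{D}_\tau$. Rename the elements of the base
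types other than $o$ to fresh nonfunctions, different for each type. Then the
$\mathcal{D}_\tau$ are pairwise disjoint, by induction on types. Take them as the
universe, let each constructor $\kappa$ map
$\mathcal{D}_{\tau_1},\dots,\mathcal{D}_{\tau_n}$ to
$\mathcal{D}_{\kappa(\vec\tau)}$, and give $\cst{f}$ at these domains the value of
$\cst{f}\ty{\vec\tau}$. Evaluating a term under a valuation now amounts to
evaluating one of its monomorphic instances. Hence comprehension holds, and we
have a free model of $N$.
\end{proof}

\section{Definite Clauses}\label{sec:definite}

The lemma of this section says when clauses can be added to a satisfiable set.

\begin{defi}
A clause set $K$ is \emph{$\p$-definite} if $\p$ does not occur deep in $K$ and,
for some fixed polarity, each clause of $K$ has exactly one $\p$-literal of that
polarity. This literal is the clause's \emph{pivot}.
\end{defi}

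Any number of $\p$-literals of the other polarity are allowed. The operator $T$
in the next proof is the flipping formula of \cite[Definition~5.6]{BV23}, used as
an immediate consequence operator in the sense of van Emden and Kowalski
\cite{EK76}. Its fixed point is obtained by Tarski's argument \cite{Tar55}. Fixed
points have been used to eliminate predicates by Nonnengart and Sza{\l}as
\cite{NS98} and, for the clause deletion steps of the SCAN algorithm, by Achammer,
Hetzl, and Schmidt \cite{AHS26}, in both cases under standard semantics.

\begin{lem}\label{lem:main}
Let $N$ be a satisfiable clause set in which $\p$ does not occur deep, and let $K$
be $\p$-definite. Suppose that the $\p$-free clauses of $N$ entail every flat
resolvent of a clause from $K$, on its pivot, with a clause from $N$. Then
$N \cup K$ is satisfiable.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:free}, $N$ has a free model $\I$, and it suffices to satisfy
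$N \cup K_0$ for each finite set $K_0$ of monomorphic instances of $K$. We treat
positive pivots. For negative pivots, exchange true and false for $\p$ throughout;
this is possible because domains of predicates are closed under complement.

Let $\p_1,\dots,\p_m$ be the instances of $\p$ that occur in $K_0$. A
\emph{candidate} is a tuple $Q = (Q_1,\dots,Q_m)$, where $Q_i$ is in the domain of
the type of $\p_i$. We identify predicates with sets of argument tuples and
compare candidates componentwise. Let $P$ be the candidate given by $\I$, and let
$\I[Q]$ be $\I$ with each $\p_i$ reinterpreted as $Q_i$
(Lemma~\ref{lem:reinterpret}). Since $\p$ does not occur deep, the arguments of
$\p$-literals have the same values in all $\I[Q]$. Define
\[T(Q)_i \;=\; P_i \,\cup\,
 \bigl\{\sem{\vec s\,}_\xi \bigm|
 \p_i\,\vec s \lor C' \in K_0 \text{ and $C'$ is false in $\I[Q]$ under } \xi\bigr\}.\]
All $\p$-literals in $C'$ are negative, so $T$ is monotone.

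\medskip\noindent\textsc{$T$ has a fixed point:}\enskip
When fresh variables $\vec q$ are assigned the values $Q$, the set $T(Q)_i$ is
denoted in $\I$ by
\[u_i \;=\; \lambda\vec x.\;\p_i\,\vec x \,\lor
 \bigvee_{\p_i\vec s\,\lor\,C' \,\in\, K_0}
 \exists\vec y.\;\bigl(\vec x \approx \vec s \,\land\, \neg\,[C'][\vec\p \mapsto \vec q\,]\bigr),\]
where $\vec y$ lists the free variables of the clause. Hence $T(Q)$ is a
candidate. Let $Q^\star$ be the intersection of all candidates $Q$ with
$T(Q) \subseteq Q$. It is a candidate too, because $Q^\star_i$ is denoted by
\[\lambda\vec x.\;\forall\vec q.\;
 \Bigl(\bigwedge_{j}\forall\vec z.\;(u_j\,\vec z \to q_j\,\vec z\,)\Bigr) \to q_i\,\vec x.\]
For each $Q$ in the intersection, $T(Q^\star) \subseteq T(Q) \subseteq Q$, so
$T(Q^\star) \subseteq Q^\star$. By monotonicity, $T(Q^\star)$ is then itself one of
the intersected candidates. Thus $T(Q^\star) = Q^\star$.

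\medskip\noindent\textsc{$\I[Q^\star]$ is a model of $N \cup K_0$:}\enskip
The inclusion $T(Q^\star) \subseteq Q^\star$ ensures that a clause of $K_0$ has a
true pivot whenever its other literals are false. So $K_0$ holds.

Suppose that a monomorphic instance $D$ of a clause from $N$ is false in
$\I[Q^\star]$ under $\xi$. It is true in $\I$, and $P \subseteq Q^\star$, so
$D = \neg\,\p_i\,\vec t \lor D'$ with
$\sem{\vec t\,}_\xi \in Q^\star_i \setminus P_i$. Since
$Q^\star \subseteq T(Q^\star)$, this tuple is contributed by some clause
$C = \p_i\,\vec s \lor C'$ of $K_0$ and some valuation that makes $C'$ false in
$\I[Q^\star]$. Renaming $C$ apart from $D$ and merging the two valuations, we find
that
\[\vec s \not\approx \vec t \lor C' \lor D'\]
is false in $\I[Q^\star]$. The type substitutions that produce $C$ and $D$ jointly
unify the type arguments of the resolved literals, so this clause is an instance
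of a flat resolvent as in the hypothesis. It is therefore entailed by the
$\p$-free clauses of $N$, which still hold in $\I[Q^\star]$. This is a
contradiction.
\end{proof}

\section{Predicate Elimination}\label{sec:pe}

Predicate elimination removes a symbol $\p$ by resolving away its literals. It
comes in two variants and a combination of the two.

\subsection{Singular Predicate Elimination}

\begin{defi}
The symbol $\p$ is \emph{singular} for $N$ if it does not occur deep in $N$ and no
clause of $N$ has more than one $\p$-literal. Let $N^+$ and $N^-$ be the sets of
clauses with a positive and a negative $\p$-literal, respectively.
\emph{Singular predicate elimination} (SPE) replaces $N^+ \cup N^-$ by all flat
resolvents on $\p$ between $N^+$ and $N^-$.
\end{defi}

\begin{thm}\label{thm:spe}
If $\p$ is singular for $N$, then $N$ and the result $N'$ of SPE are
equisatisfiable.
\end{thm}

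\begin{proof}
A model of $N$ is a model of $N'$ by soundness of flat resolution. Conversely,
take a free model of $N'$ and make every instance of $\p$ of predicate type
constantly false. Since $N'$ is $\p$-free, this gives a model of $N' \cup N^-$.
The set $N^+$ is $\p$-definite, and its flat resolvents with $N' \cup N^-$ are
$\p$-free clauses of $N'$. By Lemma~\ref{lem:main}, $N' \cup N^- \cup N^+$ is
satisfiable, and it includes $N$.
\end{proof}

Theorem~4.11 of \cite{BV23} is the special case where $N$ is finite and
polymorphism-safe. For that case, even less is needed. Each monomorphic
$\p\ty{\vec\tau}$ then heads the pivot of only finitely many monomorphic instances
of $N^+$, so we can treat all instances at once, without compactness. And $T$ is
constant, so its fixed point is simply $T(P)$. This is the witness known from
Ackermann's lemma \cite{Ack35} and used in \cite{BV23}.

\subsection{Defined Predicate Elimination}

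The second variant applies when some clauses amount to a definition of $\p$. It
allows deep occurrences in the other clauses.

\begin{defi}\label{def:defset}
A finite clause set $G$ is a \emph{definition set} for $\p$ if the following
conditions hold:
\begin{enumerate}
\item Up to renaming, each clause of $G$ has the form
 $(\neg)\,\p\ty{\vec\alpha}\,\vec x \lor C'$, where $\vec\alpha$ and $\vec x$ are
 tuples of distinct variables, and $C'$ is $\p$-free and has no other free type or
 term variables. Let $A$ collect the subclauses $C'$ that accompany a positive
 $\p$-literal and $B$ those that accompany a negative one.
\item All flat resolvents on $\p$ between clauses of $G$ are tautologies.
\item $A \cup B$ becomes unsatisfiable when $\vec\alpha$ and $\vec x$ are replaced
 by distinct fresh nullary type constructors $\vec\iota$ and distinct fresh
 symbols $\vec{\cst{c}}$.
\end{enumerate}
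\end{defi}

\begin{defi}
Let $N$ be a finite clause set, let $G \subseteq N$ be a definition set for $\p$,
and let $\varphi = \bigvee_{C' \in A} \neg\,[C']$.
\emph{Defined predicate elimination} (DPE) transforms $N \setminus G$ as follows.
While some clause has a $\p$-literal, it replaces that clause by all its flat
resolvents with $G$ on that literal. It then replaces each remaining
$\p\ty{\vec\tau}$ by $(\lambda\vec x.\,\varphi)\{\vec\alpha \mapsto \vec\tau\}$.
\end{defi}

The loop terminates because each resolvent has fewer $\p$-literals than the clause
it replaces. The next proof follows the plan of \cite{BV23,VBH23}, with the four
lemmas of \cite{BV23} merged into one calculation.

\begin{thm}\label{thm:dpe}
A finite clause set $N$ and the result $N'$ of DPE are equisatisfiable.
\end{thm}

\begin{proof}
Consider any interpretation and valuation. The sets $A$ and $B$ do not both
contain a false clause, by condition~2 with the arguments of the two $\p$-literals
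given equal values. At least one of them does, since otherwise giving $\vec\iota$
and $\vec{\cst{c}}$ the values of $\vec\alpha$ and $\vec x$ would contradict
condition~3. Hence
\[\varphi \text{ is false} \iff \text{all of $A$ is true},
\qquad
\varphi \text{ is true} \iff \text{all of $B$ is true}. \tag{$*$}\]
Now $G$ says that $\p\ty{\vec\alpha}\,\vec x$ is true unless all of $A$ is true,
and false unless all of $B$ is true. So the models of $G$ are exactly the
interpretations in which $\p\ty{\vec\alpha}$ and $\lambda\vec x.\,\varphi$ always
have the same denotation.

Fix such a model. The flat resolvents with $G$ of a clause $L \lor E$ on
$L = (\neg)\,\p\ty{\vec\tau}\,\vec t$ are the clauses
$\vec x \not\approx \vec t \lor C'\{\vec\alpha \mapsto \vec\tau\} \lor E$, with
$\vec x$ fresh, where $C'$ ranges over $B$ if $L$ is positive and over $A$
otherwise. Together they say that $E$ is true or all these $C'$ are true at
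$\vec\tau,\vec t$. By $(*)$, this means that $E$ or $L$ is true. Thus the
resolution steps preserve truth in both directions, and so does the final
replacement.

It follows that $N$ and $G \cup N'$ have the same models. Finally, $N'$ and
$\varphi$ are $\p$-free, so by Lemma~\ref{lem:reinterpret} any model of $N'$
becomes a model of $G \cup N'$ if we reinterpret $\p\ty{\vec\alpha}$ as
$\lambda\vec x.\,\varphi$.
\end{proof}

\subsection{Portfolio Predicate Elimination}

The portfolio variant uses DPE when a definition set is available and otherwise
falls back on SPE. It is covered by Theorems \ref{thm:spe} and~\ref{thm:dpe}.

\section{Blocked Clause Elimination}\label{sec:bce}

We use the notion of blocked clause from \cite[Definition~5.2]{BV23}, minus its
polymorphism-safety condition.

\begin{defi}
A clause $C = L \lor C'$ of $N$ is \emph{blocked} by the $\p$-literal $L$ if
\begin{enumerate}
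\item $\p$ does not occur deep in $N$;
\item no $\p$-literal of $C'$ has the polarity of $L$; and
\item every flat resolvent of $C$ on $L$ with a clause from $N \setminus \{C\}$ is
 a tautology.
\end{enumerate}
\emph{Blocked clause elimination} (BCE) deletes blocked clauses from a finite
clause set, one at a time, as long as there are any.
\end{defi}

\begin{thm}\label{thm:bce}
A finite clause set and the result of applying BCE to it are equisatisfiable.
\end{thm}

\begin{proof}
Deleting a clause preserves satisfiability. Conversely, if $C$ is blocked in $N$
and $N \setminus \{C\}$ is satisfiable, Lemma~\ref{lem:main} applied to
$N \setminus \{C\}$ and $K = \{C\}$ shows that $N$ is satisfiable.
\end{proof}

The original proof uses $T(P)$ where we use a fixed point, and it asserts that the
resulting interpretation satisfies the blocked clause
\cite[proof of Lemma~5.9]{BV23}. This step can fail.

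\begin{exa}
In Example~\ref{ex:closure}, the clause $\neg\,\p\,x \lor \p\,(\cst{f}\,x)$ is
blocked by $\p\,(\cst{f}\,x)$, since there are no resolvents with $\p\,\cst{a}$ on
that literal. Take the standard interpretation over the natural numbers in which
$\cst{a}$ is $0$, $\cst{f}$ is the successor function, and $\p$ is $\{0\}$.
Flipping as in \cite[Definition~5.6]{BV23} changes $\p$ to $\{0,1\}$, and the
blocked clause is false for $x = 1$. Our $Q^\star$ is the set of all natural
numbers.
\end{exa}

Kiesl et al.\ \cite{KSSTB17} handle this phenomenon in first-order logic by
flipping repeatedly within a finite set of ground instances. We instantiate only
the types and leave the repetition to the fixed point.

\section{Quasipure Literal Elimination}\label{sec:qle}

The last technique involves no resolution. We use the same constant predicates as
\cite{BV23}, applied to one deletion at a time.

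\begin{defi}
Let $S$ be a set of predicate symbols, each with an assigned polarity. Call a
literal \emph{$S$-good} if it is a $\cst{q}$-literal with $\cst{q} \in S$ and has
the polarity assigned to $\cst{q}$. The $S$-good literals are \emph{quasipure} in
$N$ if every clause of $N$ that mentions a symbol from $S$ contains one of them.
\emph{Quasipure literal elimination} (QLE) deletes clauses with a quasipure
literal from a finite clause set as long as there are any.
\end{defi}

\begin{thm}
A finite clause set and the result of applying QLE to it are equisatisfiable.
\end{thm}

\begin{proof}
It suffices to undo one deletion. Let $C \in N$ contain a quasipure literal, as
witnessed by $S$, and take a free model of $N \setminus \{C\}$. For each
$\cst{q} \in S$, make all its instances of predicate type constantly true if its
polarity is positive and constantly false otherwise
(Lemma~\ref{lem:reinterpret}). All $S$-good literals become true, and with them
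all clauses of $N$ that mention a symbol from $S$, including $C$. The other
clauses are unaffected.
\end{proof}

\section{Conclusion}

We reproved the equisatisfiability theorems of Blanchette and Vukmirovi\'c.
Singular predicate elimination and blocked clause elimination follow in a few
lines from one lemma about definite clauses, and the other techniques need only
the reinterpretation of a symbol by a term. For implementations, the consequence
is that the polymorphism-safety checks in SPE and BCE can be dropped without
affecting satisfiability. Our lemma relies on each clause having a single pivot,
so it does not cover the first-order notion of blocked clause of Kiesl et al.\
\cite{KSSTB17}, which allows several $\p$-literals of the blocking polarity.

\begin{thebibliography}{99}

\bibitem{AHS26}
F.~Achammer, S.~Hetzl, and R.~A. Schmidt.
Computing witnesses using the SCAN algorithm. arXiv:2604.27939, 2026.

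\bibitem{Ack35}
W.~Ackermann.
Untersuchungen \"uber das Eliminationsproblem der mathematischen Logik.
\emph{Math.\ Ann.}, 110:390--413, 1935.

\bibitem{BBPS16}
J.~C. Blanchette, S.~B\"ohme, A.~Popescu, and N.~Smallbone.
Encoding monomorphic and polymorphic types.
\emph{Log.\ Methods Comput.\ Sci.}, 12(4), 2016.

\bibitem{BV23}
J.~Blanchette and P.~Vukmirovi\'c.
SAT-inspired higher-order eliminations.
\emph{Log.\ Methods Comput.\ Sci.}, 19(2):9:1--9:23, 2023. arXiv:2208.07775.

\bibitem{EK76}
M.~H. van Emden and R.~A. Kowalski.
The semantics of predicate logic as a programming language.
\emph{J.~ACM}, 23(4):733--742, 1976.

\bibitem{Hen50}
L.~Henkin.
Completeness in the theory of types.
\emph{J.~Symb.\ Log.}, 15(2):81--91, 1950.

\bibitem{KK16}
Z.~Khasidashvili and K.~Korovin.
Predicate elimination for preprocessing in first-order theorem proving.
In \emph{SAT 2016}, LNCS 9710, pages 361--372. Springer, 2016.

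\bibitem{KS17}
B.~Kiesl and M.~Suda.
A unifying principle for clause elimination in first-order logic.
In \emph{CADE-26}. Springer, 2017.

\bibitem{KSSTB17}
B.~Kiesl, M.~Suda, M.~Seidl, H.~Tompits, and A.~Biere.
Blocked clauses in first-order logic.
In \emph{LPAR-21}, 2017. arXiv:1702.00847.

\bibitem{NS98}
A.~Nonnengart and A.~Sza{\l}as.
A fixpoint approach to second-order quantifier elimination with applications to
correspondence theory.
In \emph{Logic at Work: Essays Dedicated to the Memory of Helena Rasiowa}.
Physica-Verlag, 1998.

\bibitem{Tar55}
A.~Tarski.
A lattice-theoretical fixpoint theorem and its applications.
\emph{Pacific J.\ Math.}, 5(2):285--309, 1955.

\bibitem{VBH23}
P.~Vukmirovi\'c, J.~Blanchette, and M.~J.~H. Heule.
SAT-inspired eliminations for superposition.
\emph{ACM Trans.\ Comput.\ Log.}, 24(1), 2023.

\end{thebibliography}

\end{document}
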